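# Exit times from three-dimensional polyhedral cones: exact moments and the integer part of the exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute all finite integer moments of the exit time and exit position of Brownian motion in an arbitrary polyhedral cone in $\mathbb R^3$. They are given by one-dimensional integrals built from the conformal map onto the spherical section of the cone. For convex cones, the signs of finite determinants of such integrals decide which moments exist, and the vanishing of a determinant detects an integer exit exponent. For cones with three faces, the mean exit time and the condition for its finiteness are explicit in hypergeometric functions. The criteria apply to centred random walks, in particular to walks in the octant. We also treat four non-colliding particles, and capture by three pursuers, with arbitrary diffusion constants.

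## 1. Introduction, main results and discussion

### 1.1. Motivation

Denisov and Wachtel [12, 13] proved that the exit time of a centred random walk from a convex cone has a tail of order $n^{-p/2}$. The exponent $p$ is inherited from Brownian motion and is defined by a Dirichlet eigenvalue problem on the sphere.

In the plane this problem is elementary. A wedge of opening $\theta$ has $p=\pi/\theta$. The Brownian mean exit time is finite exactly when $\theta<\pi/2$, and then equals $x_2(x_1\tan\theta-x_2)$. See [11] for higher moments and for lattice walks. In dimension three one meets spherical polygons instead of arcs, for example in the following problems.

- Lattice paths in the octant lead to spherical triangles whose angles depend on the step set [5].
- Four non-intersecting walkers with different variances lead to a deformed Weyl chamber. The case of three walkers was solved by Fisher and Gelfand [16].
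- In the capture problem of Bramson and Griffeath [6], three pursuers lead to a triangle with three obtuse angles. The main question there is whether the mean exit time is finite.

The question of which moments are finite goes back to Burkholder [8] and, for random walks, to McConnell [20]. DeBlassie [10] and Bañuelos and Smits [1] expressed the law of the Brownian exit time through the eigenfunctions of the section.

These results become explicit for circular cones [8, 3], for Weyl chambers, and for the product of a wedge and a half-line. Biroli [4] recently derived an equation for $p$ for several cones whose walls are mirror planes of the cube, and raised the question of unequal diffusion constants. For a general triangle we know of no formula for the mean exit time, and the comparison of $p$ with $2$ has relied on eigenvalue bounds or on numerical computation [5, 9].

We show that both questions have exact answers, which require no symmetry and no knowledge of the eigenfunctions.

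### 1.2. Notation and assumptions

Let $\Sigma\subset\mathbb S^2$ be a domain bounded by a Jordan curve made of $m\ge3$ great-circle arcs, each shorter than $\pi$. Its vertices, in positive order, are $e_1,\dots,e_m$, with $e_{m+1}=e_1$. The interior angle at $e_j$ is $\pi a_j\in(0,2\pi)$. The open cone $K$ over $\Sigma$ has faces
$$F_j=\{se_j+te_{j+1}:s,t\ge0\}.$$
We call $K$ *convex* if $\det(e_j,e_{j+1},e_k)>0$ whenever $k\ne j,j+1$.

Write the Dirichlet eigenvalues of $\Sigma$ as $\lambda_k=p_k(p_k+1)$, where $0<p_1<p_2\le\cdots$, and let $\psi_k$ be the eigenfunctions, with $\psi_1>0$. Put $p=p_1$ and $u(x)=|x|^p\psi_1(x/|x|)$. Let $B$ be a standard Brownian motion and $T_x=\inf\{t:x+B(t)\notin K\}$. By [1, 10],
$$\mathbf P(T_x>t)\sim\varkappa\,u(x)\,t^{-p/2},\qquad t\to\infty. \tag{1}$$

Let $\xi$ be the orientation-preserving conformal map of the upper half-plane $\mathbb H$ onto $\Sigma$ for which the vertices have preimages
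$$w_1=0<w_2=1<\dots<w_m=\infty.$$
Let $I_j\subset\mathbb R$ be the open interval mapped onto the $j$th side, and set $w(x)=\xi^{-1}(x/|x|)$. With $\partial_1,\partial_2$ denoting derivatives in $\operatorname{Re}w$ and $\operatorname{Im}w$, define
$$N=\frac{\partial_1\xi+i\,\partial_2\xi}{|\partial_1\xi|^2}.$$
The dot product on $\mathbb C^3$ is bilinear, so $N\cdot N=N\cdot\xi=0$. In the stereographic coordinate $z=z(w)$ we have
$$\xi=\frac{(2\operatorname{Re}z,\ 2\operatorname{Im}z,\ 1-|z|^2)}{1+|z|^2},\qquad N=\frac{(1-z^2,\ i(1+z^2),\ -2z)}{2z'}. \tag{2}$$
In particular $N$ is holomorphic. The function $z$ is a quotient of two solutions of a Fuchsian equation, which is hypergeometric when $m=3$ [22, Chapter V].

For an integer $\ell\ge1$ we use four real vector spaces.

- $\mathcal C_\ell$ consists of the continuous functions on $\partial K$ that are homogeneous polynomials of degree $\ell$ on each face. Its coordinates are the coefficients of $s^{\ell-k}t^k$ on $F_j$, for $1\le j\le m$ and $0\le k<\ell$. Its dimension is $m\ell$.
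- $\mathcal U_\ell$ consists of the functions that are continuous on $\overline K$, harmonic in $K$, homogeneous of degree $\ell$, and have boundary values in $\mathcal C_\ell$.
- $\mathcal H_\ell$ consists of the homogeneous harmonic polynomials of degree $\ell$. Its dimension is $2\ell+1$.
- $\mathcal R_\ell$ has the basis $w^k\prod_{j<m}(w-w_j)^{-\ell}$, $0\le k\le(m-2)\ell-2$. Its dimension is $(m-2)\ell-1$.

We let $\mathcal C_0$ and $\mathcal U_0$ be the constants.

### 1.3. Harmonic functions of integer degree and exact moments

For $R\in\mathcal R_\ell$ set
$$\Phi_R(x)=\operatorname{Im}\int_i^{w(x)}\bigl(x\cdot N(\omega)\bigr)^\ell R(\omega)\,d\omega,\qquad x\in K. \tag{3}$$

Define an $m\ell\times m\ell$ matrix $M_\ell$ with rows indexed by the pairs $(j,k)$ above. Its first $2\ell+1$ columns are the coordinate vectors in $\mathcal C_\ell$ of a fixed basis of $\mathcal H_\ell$. The remaining columns correspond to the basis elements $R$ of $\mathcal R_\ell$ and have entries
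$$\binom{\ell}{k}\operatorname{Im}\int_i^{b_j}(e_j\cdot N)^{\ell-k}(e_{j+1}\cdot N)^kR\,d\omega. \tag{4}$$
Here $b_j$ is any point of $I_j$; the value does not depend on it.

**Theorem 1.** *Let $K$ be a polyhedral cone and $\ell\ge1$.*

1. *The map $(h,R)\mapsto h+\Phi_R$ is an isomorphism from $\mathcal H_\ell\oplus\mathcal R_\ell$ onto $\mathcal U_\ell$. The restriction map $\mathcal U_\ell\to\mathcal C_\ell$ has matrix $M_\ell$.*
2. *The multiplicity of $\ell(\ell+1)$ as a Dirichlet eigenvalue of $\Sigma$ equals $\dim\ker M_\ell$.*

For $\ell<p$, the Dirichlet problem with data in $\mathcal C_\ell$ is therefore solved by inverting $M_\ell$. This gives all the moments.

**Theorem 2.** *Let $d,k\ge0$ be integers with $d+2k<p$, and let $\varphi\in\mathcal C_d$. There are unique $v_n\in\mathcal U_{d+2n}$, $0\le n\le k$, such that the functions*
$$\mu_n(x)=\sum_{r=0}^n\frac{(-1)^r\binom nr\,|x|^{2r}\,v_{n-r}(x)}{\prod_{s=1}^r\bigl(2s+1+2d+4(n-r)\bigr)}$$
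*satisfy $\mu_0=\varphi$ and $\mu_1=\dots=\mu_k=0$ on $\partial K$. Moreover,*
$$\mathbf E\bigl[T_x^k\,\varphi(x+B(T_x))\bigr]=\mu_k(x),\qquad x\in K.$$

### 1.4. The integer part of the exponent

For convex cones the same matrices decide which moments are finite.

**Theorem 3.** *For all $m\ge3$ and $\ell\ge2$ there is a sign $\varepsilon(m,\ell)$ such that $D_\ell=\varepsilon(m,\ell)\det M_\ell$ satisfies*
$$\operatorname{sign}D_\ell=\operatorname{sign}(p-\ell)$$
*for every convex cone with $m$ faces and $p>\ell-1$. Consequently, for every convex polyhedral cone,*
$$\lceil p\rceil=\min\{\ell\ge2:D_\ell\le0\}.$$
*The exponent $p$ is an integer if and only if this first nonpositive determinant is zero. In that case $u=h+\Phi_R$, where $(h,R)$ spans $\ker M_p$.*

The sign $\varepsilon(m,\ell)$ only reflects the choice of bases. It is fixed by requiring $D_\ell>0$ for one sufficiently narrow cone. By (1), $\mathbf ET_x^k<\infty$ if and only if $D_2,\dots,D_{2k}$ are all positive.

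### 1.5. Cones with three faces

Let $K$ be convex with $m=3$ and angles $\pi a,\pi b,\pi c$ at $e_1,e_2,e_3$. The side $e_1e_2$ has length $L$, where
$$\cos L=\frac{\cos\pi c+\cos\pi a\cos\pi b}{\sin\pi a\,\sin\pi b}.$$
Choose coordinates with $e_1=(0,0,1)$, $e_2=(\sin L,0,\cos L)$ and $K\subset\{x_2>0\}$. Put
$$f(w)={}_2F_1\Bigl(\tfrac{1-a-b+c}2,\tfrac{1-a-b-c}2;1-a;w\Bigr),$$
$$g(w)=\kappa\,w^a\,{}_2F_1\Bigl(\tfrac{1+a-b+c}2,\tfrac{1+a-b-c}2;1+a;w\Bigr),$$
where $\kappa>0$ is determined by $g(1)/f(1)=\tan(L/2)$. With $A(w)=w^{-2a}fg\,(f^2+g^2)$, define
$$\Omega(a,b,c)=\cot(\pi b)\left[\frac{A(1)}{1-2b}+\int_0^1\frac{A(w)-A(1)}{(1-w)^{2b}}\,dw\right]. \tag{5}$$
The integral converges, because $A(w)=O(w^{-a})$ at $0$ and $A(w)-A(1)=O((1-w)^b)$ at $1$. The bracket is the Hadamard finite part of $\int_0^1A(w)(1-w)^{-2b}dw$. At $b=1/2$ we take the limiting value $\Omega=\pi A(1)/2$.

For $a\ne1/2$ and $\eta=x_1+ix_2$, let
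$$J(x,w)=\int_0^w\bigl(\eta f^2-2x_3fg-\bar\eta g^2\bigr)^2\,\omega^{-2a}(1-\omega)^{-2b}\,d\omega.$$
Near $0$ the integrand is expanded in powers of $\omega$ and integrated term by term. For $a<1/2$ this is the ordinary integral.

**Theorem 4.** *For every convex cone with three faces,*
$$\operatorname{sign}\Omega(a,b,c)=\operatorname{sign}(p-2).$$
*Thus $\mathbf ET_x<\infty$ if and only if $\Omega>0$. If $\Omega>0$ and $a\ne1/2$, then*
$$\mathbf ET_x=x_2(x_1\tan\pi a-x_2)-\frac{\sin L}{4\,\Omega}\operatorname{Im}J(x,w(x)). \tag{6}$$
*Here $w(x)$ is determined by $g(w)/f(w)=\eta/(|x|+x_3)$. If $\Omega=0$, then $u$ is a constant multiple of $\operatorname{Im}J(x,w(x))$.*

The condition $a\ne1/2$ can be arranged by relabelling unless $K$ is the octant, to which Theorem 2 still applies.

### 1.6. Application to random walks and particle systems

Let $S(n)$ be a random walk in $\mathbb R^3$ whose increment $X$ has mean zero and identity covariance matrix. Put $\tau_x=\inf\{n\ge1:x+S(n)\notin K\}$. We impose the moment assumption of [12]: $\mathbf E|X|^\alpha<\infty$, where $\alpha=p$ if $p>2$, and $\alpha$ is some number greater than $2$ otherwise.

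For convex $K$, Theorem 1 and Corollary 2 of [13] give
$$\mathbf P(\tau_x>n)\sim\varkappa V(x)n^{-p/2},\qquad V(x)=\lim_{n\to\infty}\mathbf E[u(x+S(n));\tau_x>n]. \tag{7}$$
It is also shown there that $V(rx)\sim u(rx)$ as $r\to\infty$, for $x\in K$.

**Theorem 5.** *Let $K$ be a convex polyhedral cone, let the moment assumption hold, and let $k\ge1$. If $D_2,\dots,D_{2k}>0$, then $\mathbf E\tau_x^k<\infty$ for all $x\in K$, and*
$$\lim_{r\to\infty}r^{-2k}\,\mathbf E\tau_{rx}^k=\mu_k(x),$$
*with $\mu_k$ as in Theorem 2 for $\varphi=1$. Otherwise $\mathbf E\tau_x^k=\infty$ whenever $V(x)>0$.*

**Example 6 (the octant).** Suppose the coordinates of a centred walk have a nonsingular correlation matrix $(\rho_{jk})$. Normalizing the covariance turns the octant into a cone with angles $\arccos(-\rho_{jk})$. So (5) decides from the three correlations whether the mean exit time is finite.

**Example 7 (four walkers).** Let four independent Brownian particles on a line have variances $\sigma_1^2,\dots,\sigma_4^2$, listed from left to right. The first collision time is the exit time from a cone with $b=1/2$ and
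$$\cos\pi a=\frac{\sigma_2^2}{\sqrt{(\sigma_1^2+\sigma_2^2)(\sigma_2^2+\sigma_3^2)}},\qquad \cos\pi c=\frac{\sigma_3^2}{\sqrt{(\sigma_2^2+\sigma_3^2)(\sigma_3^2+\sigma_4^2)}}.$$
Its mean is given by (6). By Gauss's summation formula, the constant is
$$\frac{\sin L}{4\Omega}=\frac{\cos^4(L/2)}{\pi f(1)^4},\qquad f(1)=\frac{\sqrt\pi\,\Gamma(1-a)}{\Gamma(\frac34-\frac{a+c}2)\,\Gamma(\frac34-\frac{a-c}2)}.$$

**Example 8 (three pursuers).** Let a Brownian prey of variance $\sigma_0^2$ start to the right of three pursuers of variances $\sigma_1^2,\sigma_2^2,\sigma_3^2$, all moving independently. The three gaps have correlations
$$\rho_{jk}=\frac{\sigma_0^2}{\sqrt{(\sigma_0^2+\sigma_j^2)(\sigma_0^2+\sigma_k^2)}}.$$
Theorem 4 gives the exact region of parameters in which the mean capture time is finite, and its value there.

For identical pursuers we have $a=b=c$. These triangles are nested, so $p$ decreases strictly in $a$, and the threshold is the unique root $a_*$ of $\Omega(a,a,a)=0$. In Section 5.2 we check by hand that $\Omega(\frac23,\frac23,\frac23)<0$. Hence $\frac12<a_*<\frac23$. This recovers the known fact that the mean is infinite when all four variances are equal; see [6, 19].

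### 1.7. Description of the method

The derivatives of order $\ell+1$ of a homogeneous harmonic function of degree $\ell$ in $\mathbb R^3$ are encoded by one holomorphic differential $R(w)\,dw^{\ell+1}$. Polynomial boundary values on flat faces make this differential real on the boundary, and continuity at the edges bounds its poles. It is therefore rational, and integrating back gives (3). The sign rule follows from a spectral gap for convex cones and a deformation of the cone.

Several ingredients have classical precedents. Trefftz [24] solved the torsion problem for plane polygons by differentiating and then mapping to a half-plane. Homogeneous solutions of integer degree have been described by holomorphic functions in the theory of conical flows [17] and through the Bauer–Peschl operators [2]. Formula (3) is an Eichler integral [14].

For $\ell=1$, formula (3) is the Weierstrass representation of the support function of a minimal surface. Montiel and Ros [21], Ejiri and Kotani [15], and Karpukhin and Zhu [18] used this representation to study the eigenvalue $2$. These works are the closest predecessors of Theorem 1.

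The method is confined to dimension three and to integer degrees. It does not give $p$ between consecutive integers, and it does not settle the question from [5] of whether such exponents can be rational for lattice models.

## 2. Construction of the harmonic functions

A direct computation from (2) gives
$$x\cdot N(\omega)=|x|\,\frac{(z-\zeta)(1+\bar z\zeta)}{(1+|z|^2)\,z'(\omega)},\qquad z=z(w(x)),\quad\zeta=z(\omega). \tag{8}$$
This holds in every rotated frame. By Schwarz reflection, $\xi$ and $N$ extend analytically across each $I_j$.

Near $w_j$ we use the parameter $t=w-w_j$, or $t=-1/w$ if $j=m$. Rotate so that $z=0$ at $e_j$. Reflection applied to $z^{1/a_j}$ shows that
$$z=t^{a_j}\phi(t),\qquad\phi\text{ holomorphic near }0,\quad\phi(0)\ne0. \tag{9}$$

Under a change of parameter we transform $N$ as a vector field and $R$ as the coefficient of $R(w)\,dw^{\ell+1}$. The integrand in (3) then keeps its form.

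In this language, $\mathcal R_\ell$ is the space of meromorphic differentials $R\,dw^{\ell+1}$ on the Riemann sphere that are real on $\mathbb R$ and have poles only at $w_1,\dots,w_m$, of order at most $\ell$. Indeed, the $k$th basis element has order $(m-1)\ell-k-2\ell-2$ at infinity, and this is at least $-\ell$ exactly when $k\le(m-2)\ell-2$.

### 2.1. The integral representation

**Lemma 9.** *For $R\in\mathcal R_\ell$ the function $\Phi_R$ is harmonic in $K$. Furthermore,*
$$D^k\Phi_R(x)=\frac{\ell!}{(\ell-k)!}\operatorname{Im}\int_i^{w(x)}(x\cdot N)^{\ell-k}N^{\otimes k}R\,d\omega,\qquad0\le k\le\ell, \tag{10}$$
$$D^{\ell+1}\Phi_R(x)=\frac{\ell!}{|x|}\operatorname{Im}\bigl(RN^{\otimes(\ell+1)}\bigr)(w(x)). \tag{11}$$

*Proof.* We have $x\cdot N(w(x))=0$. Hence the upper limit contributes nothing to the first $\ell$ differentiations, which proves (10). One more differentiation gives (11), since $\nabla w(x)=N(w(x))/|x|$.

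The Hessian is given by (10) if $\ell\ge2$ and by (11) if $\ell=1$. In both cases its trace contains the factor $N\cdot N=0$. ∎

**Lemma 10.** *For $R\in\mathcal R_\ell$ we have $\Phi_R\in\mathcal U_\ell$, and the boundary values of $\Phi_R$ have coordinates (4).*

*Proof.* On $I_j$ the vector $\partial_1\xi$ lies in the plane of $F_j$, and $\partial_2\xi$ is normal to that plane. So $(x\cdot N)^\ell R$ is real on $I_j$ when $x\in F_j$. On the open face we therefore have
$$\Phi_R(x)=\operatorname{Im}\int_i^{b_j}(x\cdot N)^\ell R\,d\omega.$$
This is a polynomial in $x$ with coefficients (4).

It remains to prove continuity at $e_j$; homogeneity then gives continuity on all of $\overline K$. Let $x$ be a unit vector near $e_j$, with local parameter $t(x)$. By (8) and (9), for a small fixed $\delta$ and $|t(x)|\le|t|\le\delta$,
$$|x\cdot N(t)|\le C\bigl(|t(x)|^{a_j}+|t|^{a_j}\bigr)|t|^{1-a_j}\le2C|t|.$$
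Since $R=O(|t|^{-\ell})$, the integrand in (3) is uniformly bounded in this range.

Integrate along a fixed path to $t=i\delta$, then down the imaginary axis to $i|t(x)|$, and finally along a circular arc to $t(x)$. As $x\to e_j$, the length of the arc tends to zero, and the rest converges by dominated convergence. ∎

### 2.2. Completeness

**Lemma 11.** *Every $v\in\mathcal U_\ell$ can be written uniquely as $h+\Phi_R$ with $h\in\mathcal H_\ell$ and $R\in\mathcal R_\ell$.*

*Proof.* Put $G(w)=D^{\ell+1}v(\xi(w))$. This tensor is real, symmetric and traceless. Since $D^\ell v$ is constant along rays,
$$G(\xi,\cdot,\dots,\cdot)=0,\qquad D^{\ell+2}v(\xi)(\xi,\xi,\cdot,\dots,\cdot)=0. \tag{12}$$
The vectors $\xi,\xi_w,\xi_{\bar w}$ form a basis of $\mathbb C^3$, and the trace of a symmetric bilinear form $E$ is
$$E(\xi,\xi)+2|\xi_w|^{-2}E(\xi_w,\xi_{\bar w}).$$
By (12) and harmonicity, both $G$ and $D^{\ell+2}v(\xi)$ vanish whenever two of their arguments are $\xi_w$ and $\xi_{\bar w}$.

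Define
$$R=\frac{2i}{\ell!}\,G(\xi_w,\dots,\xi_w).$$
Since $N\cdot\xi_w=1$ and $N\cdot\xi_{\bar w}=N\cdot\xi=0$, evaluation on the basis gives
$$G=\ell!\operatorname{Im}\bigl(RN^{\otimes(\ell+1)}\bigr). \tag{13}$$
We show in three steps that $R\in\mathcal R_\ell$.

*The function $R$ is holomorphic.* The $\bar w$-derivative of $G(\xi_w,\dots,\xi_w)$ is
$$D^{\ell+2}v(\xi)(\xi_{\bar w},\xi_w,\dots,\xi_w)+(\ell+1)\,G(\xi_{w\bar w},\xi_w,\dots,\xi_w).$$
We have just seen that the first term vanishes. The second vanishes by (12), because $\xi_{w\bar w}=-|\xi_w|^2\xi$.

*It is real on each $I_j$.* A polynomial $P$ on a plane has the harmonic extension $\sum_k(-1)^ky^{2k}\Delta^kP/(2k)!$, where $y$ is the normal coordinate. So $v$ agrees on $F_j$ with some $h_j\in\mathcal H_\ell$, and $v-h_j$ extends harmonically across the open face by odd reflection.

In particular $G$ is continuous up to $I_j$. There $G(\partial_1\xi,\dots,\partial_1\xi)=0$, since $v$ is a polynomial of degree $\ell$ on the face. As $N\cdot\partial_1\xi=1$, formula (13) gives $\operatorname{Im}R=0$ on $I_j$. Thus $R$ extends holomorphically to the complement of $\{w_1,\dots,w_m\}$.

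*Its poles have order at most $\ell$.* Let $\xi\to e_j$, and let $r$ be the distance from $\xi$ to the edge through $e_j$. For a small constant $c>0$, the ball of radius $cr$ around $\xi$ meets at most one face.

If it meets none, apply the interior derivative estimates to $v-v(e_j)$. If it meets $F_k$, where $k$ is $j-1$ or $j$, apply them to the odd extension of $v-h_k$. By continuity at $e_j$, either function is $o(1)$ on the ball. Hence $|G|=o(r^{-\ell-1})$.

By (9), $r\asymp|t|^{a_j}$ and $|\xi_t|\asymp|t|^{a_j-1}$. In the parameter $t$ we obtain $R=o(|t|^{-\ell-1})$, as required.

Now (11), (13) and homogeneity give $D^{\ell+1}(v-\Phi_R)=0$ in $K$. Therefore $v-\Phi_R\in\mathcal H_\ell$. Uniqueness follows from (11), which determines $R$. ∎

*Proof of Theorem 1.* The first assertion follows from Lemmas 10 and 11.

For the second, put $\lambda=\ell(\ell+1)$. On $\Sigma$, every $v\in\mathcal U_\ell$ satisfies $-\Delta_{\mathbb S^2}v=\lambda v$. By the maximum principle,
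$$v=Hv+\lambda\,\mathcal Gv. \tag{14}$$
Here $\mathcal G$ is the Green operator of $-\Delta_{\mathbb S^2}$ on $\Sigma$, and $Hv$ is the $\Delta_{\mathbb S^2}$-harmonic function with the boundary values of $v$.

So a nonzero $v$ with zero boundary values is a Dirichlet eigenfunction. Conversely, an eigenfunction with eigenvalue $\lambda$ is continuous on $\overline\Sigma$, and its homogeneous extension of degree $\ell$ lies in $\mathcal U_\ell$. ∎

## 3. Moments of the exit time

*Proof of Theorem 2.* By Theorem 1, the restriction map $\mathcal U_\ell\to\mathcal C_\ell$ is bijective for $\ell<p$. The terms of $\mu_n$ with $r\ge1$ have boundary values in $\mathcal C_{d+2n}$. Hence the boundary conditions determine $v_0,v_1,\dots,v_k$ successively.

If $v$ is harmonic and homogeneous of degree $\ell$, then
$$\tfrac12\Delta\bigl(|x|^{2r}v\bigr)=r(2r+1+2\ell)\,|x|^{2r-2}v.$$
Together with $r\binom nr=n\binom{n-1}{r-1}$, this gives $\frac12\Delta\mu_n=-n\mu_{n-1}$ for $n\ge1$, and $\Delta\mu_0=0$. By Itô's formula,
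$$Z(t)=\sum_{n=0}^k\binom kn\,t^{k-n}\mu_n(x+B(t))$$
is a local martingale up to time $T_x$. It is continuous on $[0,T_x]$, with
$$Z(0)=\mu_k(x),\qquad Z(T_x)=T_x^k\,\varphi(x+B(T_x)).$$
By homogeneity,
$$\sup_{t\le T_x}|Z(t)|\le C\Bigl(T_x^{1/2}+|x|+\sup_{t\le T_x}|B(t)|\Bigr)^{d+2k}.$$
Since $d+2k<p$, the right-hand side is integrable, by (1) and the Burkholder–Davis–Gundy inequality. Optional stopping completes the proof. ∎

## 4. The sign of the determinants

### 4.1. Preliminary estimates

**Lemma 12.** *Suppose that $v\in\mathcal U_\ell$ is strictly positive on $\partial\Sigma$. Then:*

1. *$p\ne\ell$;*
2. *$v\ge0$ in $K$ if and only if $p>\ell$;*
3. *the set $O=\{x\in\Sigma:v(x)<0\}$ is empty or has area at least $c_\ell$, where $c_\ell>0$ depends only on $\ell$.*

*Proof.* Pairing (14) with $\psi_1$ gives
$$(\lambda_1-\lambda)\int_\Sigma v\psi_1=\lambda_1\int_\Sigma(Hv)\psi_1>0.$$
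This proves the first assertion, and shows that $v\ge0$ implies $p>\ell$.

If $O$ is nonempty, then $v|_O$ belongs to $H_0^1(O)$ and has Rayleigh quotient $\lambda$. Thus $\lambda_1(\Sigma)\le\lambda_1(O)\le\lambda$. This gives $p\le\ell$, and the Faber–Krahn inequality on the sphere gives the area bound. ∎

Lemma 12 does not use convexity. With Theorem 1, it gives an exact test of the inequality $p>\ell$ for every polyhedral cone.

The next lemma is a standard consequence of the results of Brascamp and Lieb [7]. We include the argument.

**Lemma 13.** *If $K$ is convex, then $p_2\ge p+1$.*

*Proof.* By Prékopa's theorem, $x\mapsto\mathbf P(T_x>t)$ is log-concave. By (1), so is $u$. Let $\gamma$ be the standard Gaussian measure. The probability measure on $K$ proportional to $u^2\,d\gamma$ has a density $e^{-W}$ with $D^2W\ge I$. By [7], it satisfies the Poincaré inequality with constant $1$.

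Apply this inequality to $\phi/u$, where $\phi\in C_c^\infty(K)$. Integrating by parts and using $-\Delta u+x\cdot\nabla u=pu$, we get
$$\int|\nabla\phi|^2d\gamma-p\int\phi^2d\gamma\ \ge\ \int\phi^2d\gamma-\frac{\bigl(\int\phi u\,d\gamma\bigr)^2}{\int u^2d\gamma}.$$
By density, this also holds for $\phi=|x|^{p_2}\psi_2(x/|x|)$. For that function $\int\phi u\,d\gamma=0$ and $\int|\nabla\phi|^2d\gamma=p_2\int\phi^2d\gamma$. ∎

Fix $m$ and $\ell$. Let $\mathcal A$ be the set of convex cones with $m$ labelled edges and $p_2>\ell$, with the topology given by the vertices.

**Lemma 14.** *The set $\mathcal A$ is connected.*

*Proof.* Let $K\in\mathcal A$. By the separation theorem, $K$ meets the interior of its dual cone. Choose a unit vector $e\in K$ with $e\cdot e_j>0$ for all $j$.

For $0<s\le1$, the linear map $x\mapsto sx+(1-s)(x\cdot e)e$ sends $K$ into itself. By domain monotonicity, the image belongs to $\mathcal A$. After a rotation we may assume $e=(0,0,1)$. Then $K$ is the cone over a convex $m$-gon in the plane $x_3=1$, and our map scales this polygon by $s$.

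Any two positively oriented labelled convex $m$-gons in the plane can be joined by a path of such polygons. After scaling by a sufficiently small $s$, every cone along the path has $p>\ell$. ∎

### 4.2. Proof of Theorem 3

When the vertices converge, the boundary curves converge uniformly. By Radó's theorem [23, Theorem 2.11], the conformal maps and the points $w_j$ converge too. By reflection, $N$ converges locally uniformly on $\mathbb H\cup I_1\cup\dots\cup I_m$. Thus $M_\ell$ depends continuously on $K$, and so do the basis functions $\Phi_R$, uniformly on compact subsets of $\Sigma$. The exponent $p$ is also continuous on convex cones.

Let $\varphi_*\in\mathcal C_\ell$ be equal to $(s+t)^\ell$ on every face, and identify it with its coordinate vector. Let $v_K\in\mathcal U_\ell$ have coordinate vector $\operatorname{adj}(M_\ell)\varphi_*$, where $\operatorname{adj}$ denotes the adjugate matrix. Then $v_K$ depends continuously on $K$, and
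$$v_K=(\det M_\ell)\,\varphi_*\quad\text{on }\partial K.$$

For $K\in\mathcal A$, Theorem 1 shows that $\det M_\ell=0$ exactly when $p=\ell$. In that case $M_\ell$ has corank one. Its adjugate then has image $\ker M_\ell$ and kernel equal to the range of $M_\ell$. By Lemma 12, $\varphi_*$ is not in this range. Hence $v_K=c_Ku$ with $c_K\ne0$.

Define on $\mathcal A$
$$\varepsilon(K)=\begin{cases}\operatorname{sign}\bigl((p-\ell)\det M_\ell\bigr),&p\ne\ell,\\ \operatorname{sign}c_K,&p=\ell.\end{cases}$$
We claim that $\varepsilon$ is locally constant. This is clear near a cone with $p\ne\ell$.

Let $K_0$ have $p=\ell$, and choose a nonempty compact subset $\Sigma'$ of its section whose complement in the section has area less than $c_\ell$. For $K$ close to $K_0$, we have $\Sigma'\subset\Sigma$, the area of $\Sigma\setminus\Sigma'$ is less than $c_\ell$, and $v_K$ has the sign $\varepsilon(K_0)$ on $\Sigma'$.

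If $p(K)=\ell$, this already gives $\varepsilon(K)=\varepsilon(K_0)$. Otherwise apply Lemma 12 to $v=v_K/\det M_\ell$, which has boundary values $\varphi_*$.

- If $\operatorname{sign}\det M_\ell=\varepsilon(K_0)$, then $v>0$ on $\Sigma'$. The set where $v<0$ has area less than $c_\ell$, so it is empty. Hence $p>\ell$.
- If $\operatorname{sign}\det M_\ell=-\varepsilon(K_0)$, then $v<0$ on $\Sigma'$. Hence $p<\ell$.

In both cases $\varepsilon(K)=\varepsilon(K_0)$, which proves the claim.

By Lemma 14, $\varepsilon$ is a constant $\varepsilon(m,\ell)$. By Lemma 13, $\mathcal A$ contains every convex cone with $m$ faces and $p>\ell-1$. This proves the sign rule.

A convex cone in our sense is strictly contained in a half-space, so $p>1$. The formula for $\lceil p\rceil$ now follows by induction on $\ell$, and the description of $u$ follows from Theorem 1. ∎

## 5. Cones with three faces

### 5.1. Proof of Theorem 4

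The conformal map onto a circular triangle with angles $\pi a,\pi b,\pi c$ is a quotient of two solutions of the hypergeometric equation satisfied by $f$ and $g$ [22, Chapter V]. By (9) and $z(1)=\tan(L/2)$, this quotient is $z=g/f$. The Wronskian is
$$fg'-f'g=\kappa a\,w^{a-1}(1-w)^{b-1}.$$
The space $\mathcal R_2$ is spanned by $R=w^{-2}(1-w)^{-2}$. From (2),
$$4\kappa^2a^2\,(x\cdot N)^2R=\bigl(\eta f^2-2x_3fg-\bar\eta g^2\bigr)^2w^{-2a}(1-w)^{-2b}. \tag{15}$$

Put $\Psi=4\kappa^2a^2\Phi_R$. Since $e_1,e_2,e_3$ is a basis of $\mathbb R^3$, each element of $\mathcal C_2$ is the restriction of a unique quadratic form. Let $Q$ be the form that equals $\Psi$ on $\partial K$, let $q$ be its trace, and set $v=\Psi-Q$. Then
$$v=0\ \text{ on }\partial K,\qquad\Delta v=-2q. \tag{16}$$
Also $v\not\equiv0$, since $\Psi$ is not a polynomial, by (11).

The restriction map sends $\mathcal H_2$ identically onto the traceless forms and sends $\Psi$ to $Q$. Consequently,
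$$\det M_2=q\times(\text{a continuous, nowhere vanishing function of }K). \tag{17}$$

**Lemma 15.** *If $a\ne1/2$, then*
$$v(x)=q\,x_2(x_1\tan\pi a-x_2)+\operatorname{Im}J(x,w(x)). \tag{18}$$
*Moreover, there is a constant $C$ such that, for $y\in\mathbb R^3$ and $w\downarrow0$,*
$$\tfrac12D^2v(\xi(w))(y,y)=q\,y_2(y_1\tan\pi a-y_2)+C\,w^{1-2a}y_1y_2+o(1). \tag{19}$$

*Proof.* Expand the square in (15) and integrate term by term. No logarithm appears, because $a\ne1/2$. Near $w=0$ we obtain
$$J(x,w)=\sum_{k=0}^4P_k(x)\,w^{(k-2)a+1}\chi_k(w), \tag{20}$$
where the $\chi_k$ are power series with real coefficients and
$$(P_0,\dots,P_4)=\bigl(\eta^2,\ -4\eta x_3,\ 4x_3^2-2|\eta|^2,\ 4\bar\eta x_3,\ \bar\eta^2\bigr).$$

On $F_1$ we have $\eta>0$ and $w(x)>0$. On $F_3$ we have $\arg\eta=\pi a$ and $\arg w(x)=\pi$. In both cases every term of (20) is real. So $\operatorname{Im}J(x,w(x))$ vanishes on both faces near their common edge.

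This function differs from $\Psi$ by a harmonic quadratic form. Therefore $v-\operatorname{Im}J(x,w(x))$ is a quadratic form that has Laplacian $-2q$ and vanishes on the planes of $F_1$ and $F_3$. This proves (18).

Differentiating as in (10), we get
$$\tfrac12D^2v(\xi(w))(y,y)=q\,y_2(y_1\tan\pi a-y_2)+\operatorname{Im}J(y,w). \tag{21}$$
Since $a<1$, all powers of $w$ in (20) are positive except possibly $w^{1-2a}$. This gives (19). ∎

**Lemma 16.** *We have $q=-4\Omega/\sin L$.*

*Proof.* Both sides are continuous in the angles, so we may assume $a,b\ne1/2$. For $0<w<1$, let $\theta(w)$ be the coefficient of $y_2y_3$ in $\frac12D^2v(\xi(w))(y,y)$. By (21) and the definition of $J$,
$$\theta(w)=-4\int_0^wA(\omega)(1-\omega)^{-2b}\,d\omega.$$
Hence, as $w\uparrow1$,
$$\theta(w)=-4\,\Omega\tan\pi b+C_1(1-w)^{1-2b}+o(1). \tag{22}$$

We next compute the same expansion at the edge $e_2$. Let $\varrho$ be the reflection that exchanges $e_1$ and $e_2$. The cone $\varrho K$ has angles $\pi b,\pi a,\pi c$, and its conformal map is $w\mapsto\varrho\,\xi(1-\bar w)$.

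The function $v\circ\varrho+q|x|^2/3$ belongs to the space $\mathcal U_2$ of $\varrho K$. By Theorem 1, $v\circ\varrho$ is a multiple of the function $v$ associated with $\varrho K$, plus a quadratic form. That form vanishes on all three faces, so it is zero. Since (19) is linear in $v$ and $q$, it applies to $v\circ\varrho$, with $b$ in place of $a$.

The reflection fixes $y_2$ and replaces $y_1$ by $-y_1\cos L+y_3\sin L$. Therefore
$$\theta(w)=q\tan\pi b\,\sin L+C_2(1-w)^{1-2b}+o(1). \tag{23}$$
As $1-2b\ne0$, the constant terms in (22) and (23) agree. ∎

We can now finish the proof of Theorem 4. The set of convex cones with three faces is connected. By Theorem 3, (17) and Lemma 16,
$$\operatorname{sign}(p-2)=\pm\operatorname{sign}\Omega,$$
with the same choice of sign for all these cones.

Take a cone with $b<1/2$. The bracket in (5) is then a convergent integral of a positive function, so $\Omega>0$. The cone lies in a wedge of opening $\pi b$, so $p\ge1/b>2$. Hence the sign is $+$.

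If $\Omega>0$, then by (16) the function $v/q+|x|^2/3$ belongs to $\mathcal U_2$ and equals $|x|^2/3$ on $\partial K$. Theorem 2 gives $\mathbf ET_x=v(x)/q$. With Lemmas 15 and 16, this is (6).

If $\Omega=0$, then $p=2$. In particular $a>1/2$, since $K$ is strictly contained in a wedge of opening $\pi a$. Now $q=0$, so $v=\operatorname{Im}J(x,w(x))$ is a nonzero harmonic function of degree $2$ that vanishes on $\partial K$. It is therefore a multiple of $u$. ∎

### 5.2. The case $a=b=c=2/3$

Here $\Sigma$ is a face of the regular spherical tetrahedron. Rotate so that the side $e_1e_2$ is a real interval $(-z_0,z_0)$. The four vertices of the tetrahedron are then the zeros of
$$P(z)=1-2\sqrt3\,z^2-z^4.$$

The differential $P^{-3/2}dz^3$ has no zeros in $\Sigma$. By (9), it behaves like a nonzero multiple of $t^{-2}dt^3$ at each vertex. Its argument is constant along $(-z_0,z_0)$ and, by symmetry, along each of the other sides.

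Its quotient by $R\,dw^3$ is thus holomorphic in $\Sigma$, continuous and nonzero on $\overline\Sigma$, and of constant argument on $\partial\Sigma$. So the quotient is constant. Evaluation on $(-z_0,z_0)$ shows that it is positive.

By (15), the form $A(w)(1-w)^{-2b}dw$ is a positive multiple of $-\operatorname{Im}\bigl((e_1\cdot N)N_2\bigr)R\,dw$, where $N_2$ is the second component of $N$. In the new coordinate it is a positive multiple of
$$\Bigl((1-z^2)\sin\tfrac L2+2z\cos\tfrac L2\Bigr)(1+z^2)\,P^{-3/2}\,dz.$$
The finite part is unaffected by this change of variable, because $(1-w)^{-1/3}=C(z_0-z)^{-1/2}+o(1)$. The odd term has finite part zero.

For the even term, put $k(z)=z^3/(\sqrt3+z^2)$. Then
$$(1-z^4)P^{-3/2}=\bigl((z-k)P^{-1/2}\bigr)'+k'P^{-1/2}.$$
The derivative has finite part zero, and $k'>0$ for $z\ne0$. Hence the bracket in (5) is positive. Since $\cot(2\pi/3)<0$, we obtain $\Omega(\frac23,\frac23,\frac23)<0$.

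## 6. Proof of Theorem 5

By Theorem 3, the determinants $D_2,\dots,D_{2k}$ are all positive exactly when $p>2k$. If $p\le2k$ and $V(x)>0$, then (7) gives $\mathbf E\tau_x^k=\infty$.

Suppose that $p>2k$, and choose $\beta\in(2k,p)$. Under the moment assumption, McConnell's estimate ([20, Theorem 3.1], in the form stated in [13, Section 2]) gives
$$\mathbf E\tau_x^{\beta/2}\le C(1+|x|^\beta),\qquad x\in K.$$
In particular $\mathbf E\tau_x^k<\infty$, and the variables $(\tau_{rx}/r^2)^k$, $r\ge1$, are uniformly integrable.

The cone is an intersection of finitely many half-spaces, and Brownian motion crosses a plane immediately after hitting it. The exit time is therefore an almost surely continuous functional of the Brownian path. By Donsker's theorem, $\tau_{rx}/r^2$ converges in distribution to $T_x$. Uniform integrability and Theorem 2 now give $r^{-2k}\mathbf E\tau_{rx}^k\to\mu_k(x)$. ∎
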